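# Three-particle B-meson distribution amplitudes beyond twist four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop scale dependence of the quark–gluon distribution amplitudes (DAs) of the B-meson at arbitrary twist. In the large-$N_c$ limit the three-particle evolution kernel is completely integrable for all twists, and its anomalous dimensions are given by just three functions. Two are known from twists three and four. The third first appears at twist five and extends below the leading-twist anomalous dimension. We solve the evolution explicitly through twist six, which covers all eight Lorentz structures. We also find that some of the conventional operators mix with operators of lower twist through the color-Coulomb field of the heavy quark. This term is missing from the existing equations, and it removes their known conflict with the heavy-quark equation of motion.

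## 1 Introduction

Exclusive B-decays into energetic light particles are described, both in QCD factorization [2] and in light-cone sum rules [3], in terms of B-meson DAs defined in the heavy quark effective theory [4]. The scale dependence of the leading-twist DA is well understood [5–7], and its kernel is now known to three loops [8, 9]. Power corrections also involve DAs with an additional gluon, about which much less is known.

There are eight such three-particle DAs, with twists from three to six. The twist-three evolution equation was solved at large $N_c$ by Braun, Manashov and Offen [10]. Braun, Ji and Manashov (BJM) [1] did the same at twist four, and later analyzed the underlying spin chains [11]. The DAs of twist five and six are used in sum rules [12], but to our knowledge their scale dependence has not been calculated. BJM also noticed that the twist-four evolution is inconsistent with one of the equation of motion (EOM) relations of Kawamura et al. [13], and left this problem open.

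In this work we address both questions. We choose an operator basis in which the three-particle kernel has the same closed form for all twists. We prove that this kernel is integrable at large $N_c$, find its anomalous dimensions at every twist, and solve the evolution through twist six. The passage to the conventional operators produces additional mixing terms. We calculate them and show that they restore consistency with the EOM. As in [1], four-particle DAs are neglected.

Sect. 2 introduces the operator basis and the independent amplitudes. The main results are stated in Sect. 3. Sect. 4 treats the additional mixing and the EOM, Sect. 5 gives an example, and Sect. 6 summarizes the results and their limitations. The derivations are given in four appendices.

## 2 General classification

We use the conventions of [1]: $n^2=\bar n^2=0$, $v=(n+\bar n)/2$, $n\cdot v=1$ and $D=\partial-igA$. An index $n$ or $\bar n$ denotes contraction with that vector, and Wilson lines are implied. The two-particle DAs are defined by

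$$\langle0|\bar q(zn)\{\gamma_n,\gamma_{\bar n}\}\gamma_5h_v(0)|\bar B\rangle=iF_B\{\Phi_+,\Phi_-\}(z),$$

where the braces list alternatives. Each three-particle DA equals $\langle0|\bar q(z_1n)\,\mathcal G(z_2n)\,h_v(0)|\bar B\rangle/(2F_B)$, with $\mathcal G$ as follows:

| DA | $\mathcal G$ | DA | $\mathcal G$ |
|---|---|---|---|
| $\Phi_3$ | $gG_{\mu n}\gamma_n\gamma_\perp^\mu\gamma_5$ | $\Psi_4$ | $gG_{\bar nn}\gamma_n\gamma_5$ |
| $\Phi_4$ | $gG_{\mu n}\gamma_{\bar n}\gamma_\perp^\mu\gamma_5$ | $\widetilde\Psi_4$ | $ig\widetilde G_{\bar nn}\gamma_n$ |
| $\Phi_5$ | $gG_{\mu\bar n}\gamma_n\gamma_\perp^\mu\gamma_5$ | $\Psi_5$ | $gG_{\bar nn}\gamma_{\bar n}\gamma_5$ |
| $\Phi_6$ | $gG_{\mu\bar n}\gamma_{\bar n}\gamma_\perp^\mu\gamma_5$ | $\widetilde\Psi_5$ | $ig\widetilde G_{\bar nn}\gamma_{\bar n}$ |

The subscript gives the twist. With $c_\pm=(\lambda_E^2\pm\lambda_H^2)/3$, the tree-level values at $z_1=z_2=0$ are [1, 4]

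$$\begin{aligned}\Phi_4=\Phi_5=\Psi_4+\widetilde\Psi_4=-(\Psi_5+\widetilde\Psi_5)&=c_+,\\ \Phi_3=\Phi_6=\Psi_4-\widetilde\Psi_4=-(\Psi_5-\widetilde\Psi_5)&=c_-.\end{aligned}\tag{2.1}$$

### 2.1 Spinor representation

The light fields are $\chi_\alpha$, $\bar\psi_{\dot\alpha}$ and $f_{\alpha\beta}$, with helicities $m=\frac12,-\frac12,1$. Operators with $\bar f_{\dot\alpha\dot\beta}$ follow by parity.

A unit spinor $\lambda$ defines a light-like vector $n(\lambda)$ with $n\cdot v=1$. Let $\varphi(z,\lambda)$ be the plus component of a light field with respect to this direction, taken at $zn(\lambda)$ and transported to the origin along the ray. We define the *radial basis* by applying any number of angular derivatives to

$$\varphi_q(z_1,\lambda_1)\,\varphi_g(z_2,\lambda_2)\,h_v(0)$$

and setting $\lambda_1=\lambda_2$ before renormalization. Operators with more light fields are built in the same way, and "four-particle" always refers to this basis.

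The Taylor coefficients of $\varphi(z,\lambda)$ in $z$ span the totally symmetrized covariant derivatives of the field. By the EOM these are all the independent one-particle operators, so the basis is complete at tree level.

For every direction we pass to the dual representation of [6, 7]:

$$\varphi(z,\lambda)=\frac1{\tau^{2|m|+1}}\int_0^\infty ds\,s^{|m|}e^{-s/\tau}\,\mathcal W(\sqrt s\,\lambda),\qquad\tau=iz.\tag{2.2}$$

This defines a function of a spinor $\xi=(a,b)$ with $\mathcal W(e^{i\theta}\xi)=e^{2im\theta}\mathcal W(\xi)$. The reference direction $n$ corresponds to $b=0$.

The symmetrized derivatives of the field are the Taylor coefficients of $\mathcal W$ at $\xi=0$. A plus index is represented by $\partial_a$ or $\partial_{\bar a}$, and a minus index by $\partial_b$ or $\partial_{\bar b}$. Translation along the ray is $\exp(\tau\partial_a\partial_{\bar a})$, which is a Gaussian average. For two fields we write it as

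$$\langle F\rangle=\int\prod_{i=1,2}\frac{d^2a_i}{\pi\tau_i}\,e^{-|a_i|^2/\tau_i}\,F\big|_{b_1=b_2=0}.\tag{2.3}$$

All three-particle matrix elements, divided by $F_B$, are now contained in two functions $\mathcal W^\pm(\xi_1,\xi_2)$. The upper sign refers to $\chi f$ and the lower to $\bar\psi f$. These functions are understood as formal power series in $b_i,\bar b_i$, and terms of order $k$ have twist $3+k$. Because of the heavy-quark spin, each is a doublet $(\mathcal W_\uparrow,\mathcal W_\downarrow)$ that rotates like $\xi$.

### 2.2 Independent amplitudes

The matrix $K=\xi_1\xi_1^\dagger+\xi_2\xi_2^\dagger$ represents the special conformal generators. Let $s$ and $\kappa s$ be its larger and smaller eigenvalues, and let $e_1,e_2$ be the orthonormal eigenvectors with $\det(e_1,e_2)=1$. Define

$$y_i=e_1^\dagger\xi_i,\qquad\Delta=\det(\xi_1,\xi_2),\qquad s_1=|y_1|^2=us,\qquad s_2=|y_2|^2=\bar us,$$

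where $\bar u=1-u$. Rotational invariance leaves four functions of $(s,u,\kappa)$:

$$\begin{aligned}\mathcal W^+&=e_1\,\Delta\,y_2\,W_4+e_2\,\Delta^2\,\bar y_1\,W_5,\\ \mathcal W^-&=e_1\,\bar y_1y_2^2\,W_3+e_2\,\Delta\,\bar y_1^2y_2\,\widetilde W_4.\end{aligned}\tag{2.4}$$

Each is a series $W=\sum_k\kappa^kW^{(k)}(s,u)$. The twist of $W^{(k)}$ is its subscript plus $2k$.

At tree level the eight conventional DAs are

$$\begin{aligned}
\Phi_3&=\frac{\langle s_1s_2^2W_3\rangle}{2\tau_1\tau_2^2},\qquad\Phi_4=\frac{\langle s_2^2W_4\rangle}{2\tau_2^2},\qquad\Psi_4+\widetilde\Psi_4=\frac{\langle s_1s_2W_4\rangle}{\tau_1\tau_2},\\
\Psi_4-\widetilde\Psi_4&=\frac1{\tau_1\tau_2}\big\langle s_1s_2\,(\bar uW_3+s_1\widetilde W_4)\big\rangle,\\
\Phi_5&=\frac1{\tau_1}\big\langle s_1(\bar uW_4+s_1W_5)\big\rangle,\\
\Psi_5+\widetilde\Psi_5&=\frac1{\tau_2}\big\langle s_2\,[(u-\bar u)W_4-2s_1W_5]\big\rangle,\\
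\Psi_5-\widetilde\Psi_5&=\frac1{\tau_2}\big\langle us_1s_2\widetilde W_4-s_2[1+u+u\bar u(\mathcal D-2)]W_3\big\rangle,\\
\Phi_6&=\big\langle\bar u[1+u+u\bar u(\mathcal D-3)]W_3+s_1[1+\bar u+u\bar u(\mathcal D-2)]\widetilde W_4\big\rangle.
\end{aligned}\tag{2.5}$$

Here $\mathcal D=s_2\partial_{s_1}+s_1\partial_{s_2}-\partial_\kappa$, and the average reduces to $\int_0^\infty\prod_i(ds_i/\tau_i)\,e^{-s_i/\tau_i}$ at $\kappa=0$. Eqs. (2.4) and (2.5) are derived in App. C.

Only six functions of $(s,u)$ enter (2.5), so the eight DAs obey two relations. The first is the twist-four relation found by BJM. The second follows from $(z_i\partial_{z_i}+1)\langle F\rangle=\langle s_iF\rangle/\tau_i$:

$$2(z_2\partial_{z_2}+1)\Phi_5+(z_1\partial_{z_1}+1)(\Psi_5+\widetilde\Psi_5)=\Psi_4+\widetilde\Psi_4.\tag{2.6}$$

## 3 Scale dependence

In the radial basis the one-loop kernel never reduces the number of fields, so it is consistent to set the four-particle DAs to zero. Up to $1/N_c^2$ corrections, the evolution equation for all twists then reads

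$$\Big(\mu\frac d{d\mu}+\frac{\alpha_sN_c}{2\pi}\mathbb H\Big)F_B\mathcal W^\pm=0,\qquad\mathbb H=E(L)+\ln\frac{\mu X}{s_0},\tag{3.1}$$

where $X=|\xi_2|^2$, $s_0=e^{5/4-\gamma_E}$ and

$$E(L)=\psi(L+1+w)+\psi(L+1-w)+2\gamma_E.$$

The parameter $w$ equals $\frac12$ for $\mathcal W^+$ and $\frac32$ for $\mathcal W^-$. The operators $\vec L$ generate the $SU(2)$ rotations that mix $\xi_1$ with $\xi_2$, and $\vec L^2=L(L+1)$.

The kernel commutes with $K$ and with spatial rotations. It has one further conserved charge:

$$\mathbb Q=\tfrac12\{\vec L^2,X\}-w^2X,\qquad[\mathbb H,\mathbb Q]=0.\tag{3.2}$$

Two fields of fixed helicity have six degrees of freedom. The four components of $K$, the angular momentum along $\vec K$, and $\mathbb Q$ are six commuting charges. Thus the kernel is completely integrable at every twist. Eq. (3.2) extends the twist-three and twist-four charges of [1, 10, 11]. The proofs of (3.1) and (3.2) are given in App. A.

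The four functions in (2.4) evolve independently of each other. Let

$$t=\frac{N_c}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)},\qquad R=\frac{F_B(\mu_0)}{F_B(\mu)}\exp\Big[-\int_{\mu_0}^\mu\frac{d\mu'}{\mu'}\frac{\alpha_s(\mu')C_F}{\pi}\ln\frac{\mu's}{s_0}\Big],$$

so that $R$ is the leading-twist evolution factor. Since $X=s(\bar u+\kappa u)$, Eq. (3.1) becomes

$$(\partial_t+\mathbb H_0)\frac{W^{(k)}}R=\sum_{l=1}^k\frac1l\Big(-\frac u{\bar u}\Big)^l\frac{W^{(k-l)}}R,\qquad\mathbb H_0=E(L)+\ln\bar u.\tag{3.3}$$

This system is triangular in twist, and its diagonal part does not depend on $k$. The anomalous dimensions at all twists are therefore given by the spectrum of $\mathbb H_0$.

The operator $\mathbb H_0$ is self-adjoint with the weight $\rho=u^\alpha\bar u^\beta$, where $\alpha,\beta$ are listed in the table below. With $j=(\beta+1)/2$, its eigenfunctions are

$$Y(x|u)=\frac1{\bar u}\,{}_2F_1\Big(1-j+ix,\,1-j-ix;\,\alpha+1;\,-\frac u{\bar u}\Big).\tag{3.4}$$

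The corresponding eigenvalues of $N_c\mathbb H_0$ are the anomalous dimensions relative to leading twist:

$$\gamma(x)=N_c\big[\psi(j+ix)+\psi(j-ix)+2\gamma_E\big].\tag{3.5}$$

| Function | Twists | $(\alpha,\beta)$ | $j$ | Spectral density $\nu(x)$ |
|---|---|---|---|---|
| $W_3$ | $3,5,7,\dots$ | $(1,2)$ | $3/2$ | $2x(x^2+\frac94)\tanh\pi x$ |
| $W_4$ | $4,6,8,\dots$ | $(0,1)$ | $1$ | $2x\coth\pi x$ |
| $\widetilde W_4$ | $4,6,8,\dots$ | $(2,1)$ | $1$ | $\frac12x(x^2+1)(x^2+4)\coth\pi x$ |
| $W_5$ | $5,7,9,\dots$ | $(1,0)$ | $1/2$ | $2x(x^2+\frac14)\tanh\pi x$ |

The spectrum consists of the continuum $x\ge0$ and, for $W_3$ only, one discrete state with $x=i/2$ and $\gamma=N_c$.

For $j=\frac32$ and $j=1$, Eq. (3.5) gives the functions $\gamma_3(x)$ and $\gamma_4(x)$ of [1, 10]. Only one more function occurs at any twist:

$$\gamma_5(x)=N_c\big[\psi(\tfrac12+ix)+\psi(\tfrac12-ix)+2\gamma_E\big].\tag{3.6}$$

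Unlike $\gamma_3$ and $\gamma_4$ it is negative at small $x$, with minimum $\gamma_5(0)=-4N_c\ln2$.

Define $\hat f(x)=\int_0^1du\,\rho\,Y(x|u)f(u)$. The evolution operator $U_t=e^{-t\mathbb H_0}$ is

$$[U_tf](u)=\int_0^\infty dx\,\nu(x)\,e^{-t\gamma(x)/N_c}\hat f(x)\,Y(x|u)+\delta_{\beta2}\,\frac{2e^{-t}}{\bar u}\,\hat f(i/2).\tag{3.7}$$

The solution of (3.3) through twist six is then

$$\begin{aligned}W^{(0)}(\mu)&=R\,U_tW^{(0)}(\mu_0),\\ W^{(1)}(\mu)&=R\,\Big[U_tW^{(1)}(\mu_0)-\int_0^tdt'\,U_{t-t'}\,\frac u{\bar u}\,U_{t'}W^{(0)}(\mu_0)\Big].\end{aligned}\tag{3.8}$$

The first line applies to all four functions, and the second to $W_3$, $W_4$ and $\widetilde W_4$. We derive (3.4)–(3.7) and check the convergence of (3.8) in App. B.

Inserting (3.8) into the first four expressions in (2.5) reproduces the twist-three and twist-four solutions of [1, 10], including the Wandzura–Wilczek term in $\Psi_4-\widetilde\Psi_4$. The remaining four expressions extend these solutions to twists five and six.

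## 4 Mixing with lower twist and equations of motion

The relations (2.5) hold at tree level. Some of the conventional operators have additional counterterms, because the gluon field can be contracted directly with the heavy-quark line. We show in App. D that the following terms must be added to the scale dependence implied by (2.5) and (3.1):

$$\begin{aligned}\mu\frac d{d\mu}\begin{pmatrix}\Psi_4\\ \Psi_5\end{pmatrix}\bigg|_{\rm extra}&=-\frac{\alpha_sC_F}{\pi z_2^2}\begin{pmatrix}\Phi_+\\ \Phi_-\end{pmatrix}(z_1),\\ \mu\frac d{d\mu}\begin{pmatrix}\Phi_5\\ \Phi_6\end{pmatrix}\bigg|_{\rm extra}&=\frac{\alpha_sN_c}{2\pi}\int_0^1dr\,(1-r)\begin{pmatrix}\Phi_3\\ \Phi_4\end{pmatrix}(z_1,rz_2).\end{aligned}\tag{4.1}$$

These terms are exact in $N_c$, and there are none for the other four DAs.

The first line mixes three-particle operators with two-particle ones. Such mixing was taken to be absent in [1, 14]. In momentum space it adds $(\alpha_sC_F/\pi)\,\omega_2\,\phi_+(\omega_1)$ to the evolution of $\psi_4(\omega_1,\omega_2)$, so it matters at small momenta as well as large ones.

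An independent test is provided by the heavy-quark EOM relation [13]. In the form given in [1] it states that

$$\Sigma(z)\equiv(z\partial_z+1+2iz\bar\Lambda)\Phi_+-\Phi_-+2z^2\int_0^1dr\,[r\Phi_4+\Psi_4](z,rz)=0,\tag{4.2}$$

where $\bar\Lambda=m_B-m_b$. The two-particle DAs have the representation [10]

$$\Phi_+=\frac1{\tau^2}\int_0^\infty ds\,s\,e^{-s/\tau}\eta_+,\qquad\Phi_-=\frac1\tau\int_0^\infty ds\,e^{-s/\tau}\Big[\eta_+-s^2\int_0^1du\,u\bar u\,W_3^{(0)}\Big].$$

Insert these expressions and (2.5) into (4.2), and use $\int_0^1dr\,r^{-2}e^{-s_2/(r\tau)}=(\tau/s_2)e^{-s_2/\tau}$. The function $W_3$ cancels, and we obtain $\Sigma=\tau^{-1}\int_0^\infty ds\,e^{-s/\tau}\sigma(s)$ with

$$\sigma=\big[(\partial_ss)^2-1+2s\bar\Lambda\big]\eta_+-s^2\int_0^1du\,\big(W_4^{(0)}+su^2\widetilde W_4^{(0)}\big).\tag{4.3}$$

For $j=1$ one has $Y(0|u)=1/\bar u$, so the last two integrals are the $x=0$ components of $W_4^{(0)}$ and $\widetilde W_4^{(0)}$. Since $\gamma_4(0)=0$, they evolve with the same factor $R$ as $\eta_+$. However, $(\partial_ss)^2$ does not commute with $R$, and this gives

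$$\mu\frac{d\sigma}{d\mu}=\frac{d\ln R}{d\ln\mu}\,\sigma-\frac{2\alpha_sC_F}\pi\,\partial_s(s\eta_+).$$

The last term contributes $-(2\alpha_sC_F/\pi)\Phi_+(z)$ to $\mu\,d\Sigma/d\mu$. This is the inconsistency noticed by BJM.

The new term (4.1) contributes

$$-\frac{2\alpha_sC_F}\pi\,\Phi_+(z)\int_0^1\frac{dr}{r^{2-2\epsilon}}=+\frac{2\alpha_sC_F}\pi\,\Phi_+(z)+O(\epsilon).\tag{4.4}$$

Here the power divergence is defined by dimensional regularization, which supplies the factor $r^{2\epsilon}$; see (D.2). The two contributions cancel. The relation (4.2) is therefore compatible with the one-loop, large-$N_c$ evolution equations once (4.1) is included.

## 5 Exponential model

A simple initial condition is obtained by multiplying the local limit of $\mathcal W^\pm$ by $e^{-\omega_0(|\xi_1|^2+|\xi_2|^2)}$:

$$W_4=sW_5=c_+e^{-\omega_0s(1+\kappa)},\qquad W_3=s\widetilde W_4=c_-(1-\kappa)\,e^{-\omega_0s(1+\kappa)}.\tag{5.1}$$

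Each DA in (2.5) then equals its value (2.1) times $(1+\omega_0\tau_1)^{-2j_q}(1+\omega_0\tau_2)^{-2j_g}$, where $j_q,j_g$ are the conformal spins of its fields. These are the exponential models of [1, 12].

The functions (5.1) do not depend on $u$, so their transforms follow from (B.2) with $p=0$. For example,

$$W_5^{(0)}(\mu)=2\pi c_+R\,\frac{e^{-\omega_0s}}s\int_0^\infty dx\,x\big(x^2+\tfrac14\big)\frac{\sinh\pi x}{\cosh^2\pi x}\,e^{-t\gamma_5(x)/N_c}\,Y(x|u).\tag{5.2}$$

At fixed $u$ and large $t$ the integral is dominated by small $x$ and behaves as $t^{-3/2}16^{\,t}$. This twist-five amplitude is thus asymptotically enhanced relative to the leading-twist one.

## 6 Summary

We have shown that the large-$N_c$ integrability of the three-particle one-loop kernel holds at all twists. The matrix elements reduce to the four functions (2.4), and all their anomalous dimensions are given by (3.5). Eqs. (2.5), (3.8) and (4.1) determine the scale dependence of the eight conventional DAs. The mixing (4.1) corrects the known equations already at twist four and reconciles them with the heavy-quark EOM.

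Some questions remain open. The terms (4.1) are known here only to first order in $\alpha_s\ln(\mu/\mu_0)$. They cannot simply be iterated, because the heavy–gluon kernel diverges logarithmically on $1/z_2^2$. For the same reason the two-loop kernel in the radial basis may contain logarithmically enhanced terms.

Starting at twist seven, some of the source terms in (3.3) have a similar end-point singularity. There we have obtained the conserved charge, the anomalous dimensions and the eigenfunctions of the diagonal part, but not the lower-twist admixtures. Finally, finite $O(\alpha_s)$ corrections to (2.5), (2.6) and (4.2) have not been calculated.

## Appendices

### A Renormalization group equations

**Input.** The one-loop kernel is a sum over pairs of fields, $\mathcal H=\mathcal H_{qg}+\mathcal H_{gh}+\mathcal H_{qh}$ [14, 15]. We use two published results, with the coupling included in the field strength.

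(i) On plus components [7, 10, 14],

$$\mathcal H_{gh}=N_c\big[\ln(i\mu S_g^+)+\gamma_E-\tfrac12\big],\qquad\mathcal H_{qh}=-\frac1{N_c}\big[\ln(i\mu S_q^+)+\gamma_E-\tfrac54\big],$$

where $S^+=z^2\partial_z+(2|m|+1)z$.

(ii) The light–light kernel does not reduce the number of fields. Its $2\to2$ part conserves the chiralities and commutes with the full conformal group [15].

**Heavy–light kernel.** A heavy–light pair involves only one light ray. By rotational invariance, (i) holds for every direction $\lambda$ with the same coefficients. There is no additional term without an external gluon, because the contraction (D.2) vanishes for plus components.

Thus (i) is an identity in $\lambda$ and can be differentiated any number of times. This use of a symmetry to raise the twist follows the idea of [15]. In (2.2) the operator $iS^+$ multiplies the integrand by $s=|\xi|^2$. Hence, for all twists,

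$$\mathcal H_{gh}=N_c\big[\ln(\mu X)+\gamma_E-\tfrac12\big].\tag{A.1}$$

The kernel $\mathcal H_{qh}$ is suppressed by $1/N_c^2$.

**Light–light kernel.** Kinematically, $\xi_1$ and $\xi_2$ describe two massless particles with total "momentum" $K$, and $L$ is their center-of-mass angular momentum. This description is familiar from the dilatation operator of gauge theories [16]. Each partial wave $L=w,w+1,\dots$, with $w=|m_1-m_2|$, occurs once. A kernel that commutes with $K$, Lorentz transformations and dilatations is therefore a function of $L$ alone. It can be read off at low twist.

On functions of $a_1,a_2$ the collinear conformal spin is $J=L+1$. For opposite chiralities the twist-three kernel at large $N_c$ is [10]

$$N_c\big[\psi(J+\tfrac32)+\psi(J-\tfrac32)+2\gamma_E-\tfrac34\big],\qquad J\ge\tfrac52.$$

This covers all $L\ge\frac32$.

For equal chiralities the twist-four kernel given in App. D of [1] can be written at large $N_c$ as

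$$N_c\left[2\psi(J)+2\gamma_E-\frac34+\begin{pmatrix}\frac1J-\frac1{J-1}&\frac1{J-1}\\ \frac1J&0\end{pmatrix}\right],\qquad J\ge2.$$

The matrix has eigenvalues $1/J$ and $-1/(J-1)$. The states are linear in the doublet $(b_1,b_2)$, so they have $L=J-\frac12$ or $L=J-\frac32$. Consecutive values of $J$ share one value of $L$ and must give it the same eigenvalue. This assigns $1/J$ to $L=J-\frac12$, and all $L\ge\frac12$ are covered.

In both cases $\mathcal H_{qg}=N_c[E(L)-\frac34]$. Adding (A.1) gives (3.1).

**Conserved charge.** Under the rotations generated by $\vec L$, the function $X$ is the sum of a scalar and a vector component. It therefore changes $L$ by at most one unit. From the definitions,

$$\mathbb Q_{L+1,L}=\big[(L+1)^2-w^2\big]X_{L+1,L},\qquad E(L+1)-E(L)=\frac{2(L+1)}{(L+1)^2-w^2}.$$

Since $\vec L^2$ changes by $2(L+1)$ between these levels,

$$[E(L),\mathbb Q]=[\vec L^2,X].\tag{A.2}$$

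The $L_k$ are first-order differential operators, so $X_k=[L_k,X]$ are functions and $[\vec L^2,\ln X]=\sum_k\{L_k,X_k/X\}$. For any function $F$ one has $\{X,\{L_k,F\}\}=2\{L_k,XF\}$. Hence

$$[\ln X,\mathbb Q]=-\tfrac12\{X,[\vec L^2,\ln X]\}=-\sum_k\{L_k,X_k\}=-[\vec L^2,X].\tag{A.3}$$

The sum of (A.2) and (A.3) vanishes, which proves (3.2).

**Reduction to one variable.** The quantities $e_i,\Delta,s,\kappa$ commute with $\vec L$, while $(y_1,y_2)$ is a doublet. Thus $-4\vec L^2$ acts as the Laplacian on the unit three-sphere of $y/\sqrt s$.

The prefactors in (2.4) are harmonic monomials of degree $\alpha$ in $\bar y_1$ and $\beta$ in $y_2$, with $\alpha+\beta=2w$ in all four cases. On the functions $W$ one therefore has

$$\vec L^2=\Lambda+w(w+1),\qquad\Lambda=-\rho^{-1}\partial_u\,\rho\,u\bar u\,\partial_u.\tag{A.4}$$

The eigenfunctions of $\Lambda$ are Jacobi polynomials of degree $L-w$. Expanding $\ln X=\ln s+\ln(\bar u+\kappa u)$ in $\kappa$ gives (3.3).

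### B Eigenfunctions and scalar product

At $\kappa=0$ the charge is $s\mathbb Q_0$ with $\mathbb Q_0=\frac12\{\Lambda,\bar u\}+w\bar u$, and it commutes with $\mathbb H_0$. Direct differentiation gives

$$\mathbb Q_0\bar u^p=(p+1)(p+2w+1)\,\bar u^{p+1}-[p(p+2j)+j]\,\bar u^p.\tag{B.1}$$

In the variable $u/\bar u$, the transform of $\bar u^p$ is a standard integral ([19], 7.512.10):

$$M_p(x)\equiv\int_0^1du\,\rho\,\bar u^p\,Y(x|u)=\frac{\Gamma(\alpha+1)\Gamma(j+p+ix)\Gamma(j+p-ix)}{\Gamma(p+1)\Gamma(p+2w+1)}.\tag{B.2}$$

It converges for $p\ge0$ and $|\mathrm{Im}\,x|<j$. Together, (B.1) and (B.2) imply

$$\widehat{\mathbb Q_0f}=(x^2+j^2-j)\,\hat f\tag{B.3}$$

for $f=\bar u^p$. Differentiation in $p$ extends this to $f=\bar u^p\ln\bar u$.

The constant function has $L=w$, so $\mathbb H_01=\psi(2w+1)+\gamma_E+\ln\bar u$. By (B.2),

$$\widehat{\mathbb H_01}=\big[\psi(2w+1)+\gamma_E+\partial_p\big]M_p\big|_{p=0}=\frac{\gamma(x)}{N_c}M_0,$$

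with $\gamma(x)$ as in (3.5). By (B.1) the functions $\mathbb Q_0^k1$ span all polynomials. Since $\mathbb H_0\mathbb Q_0^k1=\mathbb Q_0^k\mathbb H_01$, Eq. (B.3) gives $\widehat{\mathbb H_0f}=(\gamma/N_c)\hat f$ for every polynomial $f$.

**Completeness.** With $u/\bar u=\sinh^2\theta$, the map $f\mapsto\hat f$ is the Jacobi function transform of $\bar uf$ with parameters $(\alpha,-\alpha-\beta)$. Its relation to operators of the type $\mathbb Q_0$ is discussed in [18].

By the Plancherel theorem for this transform [17], it is unitary from $L^2(\rho\,du)$ onto the $L^2$ space whose continuous measure has the density

$$\nu(x)=\frac1{2\pi}\left|\frac{\Gamma(1-j+ix)\Gamma(\alpha+j+ix)}{\Gamma(\alpha+1)\Gamma(2ix)}\right|^2,\qquad x>0.\tag{B.4}$$

A discrete part is present only for $\beta>1$. For $W_3$ it consists of $Y(i/2|u)=1/\bar u$, whose squared norm is $\frac12$.

The transforms of polynomials are $M_0$ times polynomials in $x^2$. Because $\nu M_0^2$ decays exponentially, they form a core for multiplication by $\gamma(x)$. The self-adjoint extension of $\mathbb H_0$ is therefore unique, which establishes (3.7) and the table in Sect. 3.

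**Convergence of (3.8).** Take initial conditions that are analytic on $0\le u\le1$. Both $\hat f$ and $\gamma$ are then analytic for $|\mathrm{Im}\,x|<j$.

Following [10], split $Y$ into its two branches $\bar u^{-j\pm ix}$ and shift the contour in (3.7) toward the edge of this strip. A pole is crossed only for $\beta=2$, and it cancels the discrete term. This gives $U_tf=O(\bar u^{-\delta})$ for every $\delta>0$. The source in (3.8) is thus $O(\bar u^{-1-\delta})$, which is integrable with the weight $\rho$ for $\beta\ge1$.

For $\beta=1$ the source need not be square integrable. The outer evolution operator is then defined by $(g,U_tf)=(U_tg,f)$, and the same estimate shows that this scalar product converges for analytic $g$. Nothing more is needed, because $W^{(1)}$ enters (2.5) only through its scalar product with $g=e^{-s(u/\tau_1+\bar u/\tau_2)}$.

### C Wandzura–Wilczek contributions

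In the eigenbasis of $K$,

$$\xi_1=e_1y_1-e_2\,\Delta\bar y_2/s,\qquad\xi_2=e_1y_2+e_2\,\Delta\bar y_1/s,\qquad|\Delta|^2=\kappa s^2.\tag{C.1}$$

This gives $X=s(\bar u+\kappa u)$.

By rotational invariance, the components of $\mathcal W^\pm$ along $e_1$ and $e_2$ depend only on $y_1,y_2,\Delta$. The dependence on the three phases of these variables is fixed by the two helicities and by invariance under $e_1\to e^{i\theta}e_1$, $e_2\to e^{-i\theta}e_2$. The result is (2.4).

Write $e_1=N(1,\zeta)$ and $e_2=N(-\bar\zeta,1)$, where

$$N=(1+|\zeta|^2)^{-1/2},\qquad K_{21}+K_{22}\zeta=\zeta(K_{11}+K_{12}\zeta).\tag{C.2}$$

Near $b=0$ the change of variables $(a_i,b_i)\mapsto(y_i,\zeta,\Delta)$ is real-analytic and invertible. A power series in $b,\bar b$ therefore corresponds to functions $W$ that are power series in $\kappa$.

The spinor content of the eight DAs is listed in [1]. In the notation of Sect. 2.1 it reads

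$$\begin{aligned}
\Phi_4&=-\tfrac12\langle\partial_{b_1}\partial_{a_2}^2\mathcal W_\uparrow^+\rangle,&\Phi_3&=\tfrac12\langle\partial_{\bar a_1}\partial_{a_2}^2\mathcal W_\uparrow^-\rangle,\\
\Psi_4+\widetilde\Psi_4&=\langle\partial_{a_1}\partial_{a_2}\partial_{b_2}\mathcal W_\uparrow^+\rangle,&\Psi_4-\widetilde\Psi_4&=\langle\partial_{\bar a_1}\partial_{a_2}\partial_{b_2}\mathcal W_\downarrow^-\rangle,\\
\Psi_5+\widetilde\Psi_5&=\langle\partial_{b_1}\partial_{a_2}\partial_{b_2}\mathcal W_\downarrow^+\rangle,&\Psi_5-\widetilde\Psi_5&=-\langle\partial_{\bar b_1}\partial_{a_2}\partial_{b_2}\mathcal W_\uparrow^-\rangle,\\
\Phi_5&=\tfrac12\langle\partial_{a_1}\partial_{b_2}^2\mathcal W_\downarrow^+\rangle,&\Phi_6&=\tfrac12\langle\partial_{\bar b_1}\partial_{b_2}^2\mathcal W_\downarrow^-\rangle.
\end{aligned}\tag{C.3}$$

The arrows are fixed by conservation of angular momentum along $n$. The constants are fixed by comparing (2.1) with the unique covariant cubic polynomials, $\mathcal W^+=c_+\Delta\,\xi_2$ and $\mathcal W^-=c_-(\xi_1^\dagger\xi_2)\,\xi_2$.

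To evaluate the derivatives we treat $b$ and $\bar b$ as independent. From here on $s$, $s_i$ and $u$ denote their values at $b=0$.

For $\mathcal W^+$ we may set $\bar b_i=0$. Then $N=1$, $y_i=a_i$, $\kappa=\bar\zeta=0$ and $\zeta=(\bar a_1b_1+\bar a_2b_2)/s$. With $\Delta=a_1b_2-a_2b_1$,

$$\mathcal W_\uparrow^+=\Delta a_2W_4,\qquad\mathcal W_\downarrow^+=\zeta\Delta a_2W_4+\Delta^2\bar a_1W_5.\tag{C.4}$$

For $\mathcal W^-$ we set $b_1=\bar b_2=0$ and work to first order in $\bar b_1$. With $q=a_1\bar a_2\bar b_1b_2/s^2$, Eq. (C.2) gives

$$\zeta=\frac{\bar a_2b_2}s(1-q),\qquad\bar\zeta=\frac{a_1\bar b_1}s,\qquad N=1-\frac q2,\qquad\Delta=a_1b_2,\qquad\kappa=-q,$$

$$y_1=Na_1,\qquad\bar y_1=N\bar a_1\Big(1+\frac qu\Big),\qquad y_2=Na_2\Big(1+\frac q{\bar u}\Big),\qquad\bar y_2=N\bar a_2.$$

Thus $|y_1|^2=s_1+qs_2$ and $|y_2|^2=s_2+qs_1$, so each $W$ becomes $(1+q\mathcal D)W$. It follows that

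$$\begin{aligned}
\mathcal W_\uparrow^-&=\bar a_1a_2^2\Big[1+q\Big(\frac1u+\frac2{\bar u}-2+\mathcal D\Big)\Big]W_3-\bar b_1b_2a_2\,us_1\widetilde W_4,\\
\mathcal W_\downarrow^-&=\bar a_1a_2b_2\Big\{\bar u\Big[1+q\Big(\frac1u+\frac2{\bar u}-3+\mathcal D\Big)\Big]W_3+s_1\Big[1+q\Big(\frac2u+\frac1{\bar u}-2+\mathcal D\Big)\Big]\widetilde W_4\Big\}.
\end{aligned}\tag{C.5}$$

Now insert (C.4) and (C.5) into (C.3) and use $\bar a_1a_2q=u\bar u\,\bar b_1b_2$. Integration by parts replaces $\partial_{a_i}$ by $\bar a_i/\tau_i$ and $\partial_{\bar a_i}$ by $a_i/\tau_i$. This yields (2.5).

### D Coulomb terms in the evolution kernel

We work in the gauge $x\cdot A=0$. There the transverse potential on the ray is $A_i(z)=z\int_0^1dr\,r\,G_{ni}(rz)$, where $i=1,2$ denotes contraction with a transverse unit vector $\varepsilon_i$.

Up to quark currents, which give four-particle operators, the field equations and the Bianchi identity imply

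$$D_nG_{\bar nn}=2D_kG_{kn},\qquad D_nG_{\bar ni}=\tfrac12D_iG_{\bar nn}+D_kG_{ki}.$$

The angular derivative $\nabla_i$ acts as $z(D_i+ig[A_i,\cdot\,])$ together with the rotation of the frame: $\delta n=\varepsilon_i$, $\delta\bar n=-\varepsilon_i$ and $\delta\varepsilon_k=-\frac12\delta_{ik}(n-\bar n)$. Eliminating $D_i$ gives

$$\begin{aligned}(z\partial_z+2)G_{\bar nn}&=2\nabla_kG_{kn}-2igz[A_k,G_{kn}],\\ (z\partial_z+1)G_{\bar ni}&=\tfrac12\nabla_iG_{\bar nn}-\tfrac i2gz[A_i,G_{\bar nn}]+\nabla_kG_{ki}-igz[A_k,G_{ki}].\end{aligned}\tag{D.1}$$

In the same way, $(z\partial_z+2)G_{12}$ and $(z\partial_z+1)\chi_-$ are operators of the radial basis; cf. App. C of [1].

The one-loop counterterms obey these identities too. The $O(\epsilon)$ corrections to the identities do not matter, since the double pole is proportional to the operator itself. The counterterms of the conventional operators are therefore fixed by those of the radial basis, up to solutions of the homogeneous equations, which behave as $z^{-2}$ or $z^{-1}$.

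Light–light counterterms are regular at $z=0$, so such terms can only come from a heavy–light pair. By dimension counting there is none for $\chi_-$. The only candidates are $h_v/z^2$ for $G_{\bar nn}$ and $G_{12}$, and $D_ih_v/z$ for $G_{\bar ni}$. All of them can be determined without an external gluon.

Contract the field strength with the Wilson line $\mathrm P\exp[ig\int_0^\infty d\ell\,v\cdot A(-\ell v)]$ that represents the heavy quark. In $d=4-2\epsilon$ the gluon propagator is $-g_{\mu\nu}\Gamma(1-\epsilon)/[4\pi^{2-\epsilon}(-x^2)^{1-\epsilon}]$, and one obtains

$$gG^a_{\mu\nu}(zn)\,h_v\to-ig^2\mu^{2\epsilon}\frac{\Gamma(2-\epsilon)}{2\pi^{2-\epsilon}}\,z\,(n_\mu v_\nu-n_\nu v_\mu)\int_0^\infty\frac{d\ell}{[-\ell(\ell+2z)]^{2-\epsilon}}\,T^ah_v.\tag{D.2}$$

The integral is proportional to $z^{-3+2\epsilon}$ and has the ultraviolet pole $-1/(4\epsilon z^3)$ from $\ell\to0$. After subtraction of this pole,

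$$\mu\frac d{d\mu}\,gG^a_{\mu\nu}(zn)\,h_v\ \supset\ \frac{i\alpha_s}{\pi z^2}(n_\mu v_\nu-n_\nu v_\mu)\,T^ah_v.\tag{D.3}$$

Only the component $G_{\bar nn}$ receives such a term, equal to $2i\alpha_sT^ah_v/(\pi z^2)$. With the definitions of Sect. 2 this gives the first line of (4.1).

The same term enters the right-hand side of the second identity in (D.1). It does not depend on the direction of $n$, so it is annihilated by $\nabla_i$. In the commutator we use $[T^b,T^a]T^a=\frac12N_cT^b$ and find

$$(z\partial_z+1)\,\mu\frac d{d\mu}\,gG_{\bar ni}(z)\Big|_{\rm extra}=\frac{\alpha_sN_c}{2\pi}\int_0^1dr\,r\,gG_{ni}(rz).$$

By (D.3) there is no $1/z$ term. The solution is therefore $(\alpha_sN_c/2\pi)\int_0^1dr\,(1-r)\,gG_{ni}(rz)$, which gives the second line of (4.1).
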